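\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\gene}{\mathcal L_N}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1.}\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Hydrodynamics of the facilitated exclusion process]{A short proof of the hydrodynamic limit for the facilitated exclusion process}
\author{Claude}
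\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the symmetric facilitated exclusion process on the discrete circle, in which a particle may move to an empty neighbouring site only if its other neighbour is occupied. Blondel, Erignoux, Sasada and Simon proved that, for smooth initial profiles above $\frac12$, its diffusive scaling limit is a fast diffusion equation. We give a short self-contained proof of their theorem. It uses no invariant measure, entropy bound, block estimate, mapping to another process, or estimate on the transience time. The nonlinearity is read off from Dynkin's formula for linear and quadratic functions of the configuration. The same proof gives the Stefan problem for arbitrary initial profiles. A separate one-page argument lowers their bound on the transience time from $(\log N)^{32}$ to a multiple of $(\log N)^2$.
\end{abstract}

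\maketitle

\section{Introduction}

A \emph{hydrodynamic limit} is a law of large numbers for an interacting particle system: once space and time are rescaled, the empirical density follows a partial differential equation. When the equation is nonlinear, the usual proofs go through local equilibrium (cf.\ \cite{KL}). One describes the invariant measures, and then shows by the one-block and two-blocks estimates that local functions may be replaced by their equilibrium averages. This note concerns a model for which all of this can be avoided, the symmetric \emph{facilitated exclusion process} (FEP) on a circle of $N$ sites. Its particles jump at rate one to empty neighbouring sites, but only when pushed by a particle on the opposite side.

The FEP comes from the physics literature on absorbing phase transitions with a conserved quantity \cite{RPV}. Below density $\frac12$ the particles end up isolated and all motion stops. Above it the empty sites end up isolated, and the process then stays in an ergodic component whose equilibrium measures are not product. Blondel, Erignoux, Sasada and Simon \cite{BESS} proved that, from a product measure with a smooth profile above $\frac12$, the density follows the fast diffusion equation
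\[
\partial_t\rho=\partial_u^2\Big(\frac{2\rho-1}{\rho}\Big).
\]
Our purpose is to give a short proof of this theorem.

\medskip

The original proof first shows, through a zero-range process, that the ergodic component is reached in polylogarithmic time. It then applies the entropy method, which requires decay of correlations and the equivalence of ensembles for the equilibrium measures. Blondel, Erignoux and Simon \cite{BES} later treated general profiles, for which the limit is a Stefan problem. They use a decomposition of the infinite volume stationary measures, a one-block estimate and Young measures. Erignoux, Simon and Zhao \cite{ESZ} gave a simpler proof for profiles bounded away from $1$. They prove both block estimates for the attractive zero-range process, and transfer its limit by a microscopic and a macroscopic change of variables. Finally, inside its ergodic component the FEP can be mapped to simple exclusion \cite{AGLS}. Da Cunha and Xu \cite{DCX} use this on a segment, for initial laws carried by that component, to deduce the hydrodynamics of the FEP from those of simple exclusion. For product initial laws, this route needs a bound on the transience time in addition to the two changes of variables.

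We work with the FEP itself. Let $\rho$, $\bar h$, $\bar p$ and $\bar q$ be weak limits, in space and time, of the densities of particles, of particles with an occupied neighbour, of pairs of adjacent particles, and of pairs of adjacent empty sites. The gradient property gives $\partial_t\rho=\partial_u^2\bar h$, and the whole problem is to express $\bar h$ in terms of $\rho$. We show that
\begin{equation}\label{eq:three}
\bar p-\bar q=2\rho-1,\qquad \bar p=\rho\,\bar h,\qquad \bar q\,\bar h=0 .
\end{equation}
These relations force $\bar h=(2\rho-1)/\rho$ where $\rho>\frac12$, and $\bar h=0$ elsewhere. The first one is a matter of counting. The second one comes from Dynkin's formula for a small quadratic function of the configuration. The third one comes from Dynkin's formula for a small linear function, because pairs of empty sites are never created. Transient configurations and subcritical regions need no separate treatment, so we also recover the hydrodynamic limit of \cite{BES}.

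Several ingredients have a history. Quadratic functionals with a kernel that is singular on the diagonal were used by Varadhan \cite{Var}, and after him in \cite{Fu,BES}, as a substitute for the two-blocks estimate. They also underlie the $H^{-1}$ method, see for instance \cite{GQ}. In those works they are combined with local equilibrium. What is new here, to our knowledge, is that for the FEP the It\^o correction closes the equation by itself, so that local equilibrium is not needed. Identifying a product of weak limits is in the spirit of compensated compactness \cite{Tar}, which has been applied to hyperbolic scaling limits \cite{FT}, although we use no result from that theory. To prove the third relation we integrate the activity in time, as in Duvaut's transformation \cite{Duv} and in the odometer of \cite{LP}. Our uniqueness proof is the classical $H^{-1}$ argument, see \cite[Chapter 5]{Vaz}.

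The second main result of \cite{BESS} bounds the supercritical transience time by $(\log N)^{32}$. We do not need it, but the kernel used for \eqref{eq:three} also gives a quick proof, with exponent $2$. For comparison, the subcritical freezing time is of order $(\log N)^3$ \cite{BEKL}, and the worst case over initial configurations is of order $N^2\log N$ \cite{EM}. A related Lyapunov function, the spatial second moment, is used in \cite{KLS} to bound absorption times.

\medskip

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:hydro} contains the whole proof of the hydrodynamic limit. Section \ref{sec:transience}, which is independent of it, deals with the transience time.

\section{Model and results}\label{sec:model}

\subsection{Notations and conventions}
\begin{itemize}
\item We fix $T>0$ and set $\T_N=\Z/N\Z$, with $N\geq4$, and $\T=\R/\Z$. The letters $x,y,z$ denote points of $\T_N$, and $u,v$ points of $\T$. On both tori, $|\cdot|$ is the distance to $0$.
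\item A function $g$ on $\T_N$ is identified with the step function on $\T$ equal to $g(x)$ on $[\frac xN,\frac{x+1}N)$. We write $\Delta^Ng(x)=N^2\big(g(x+1)+g(x-1)-2g(x)\big)$.
\item The scalar product of $L^2(\T)$ is $\ip{\cdot}{\cdot}$, and $(e_i)_{i\geq1}$ is the real trigonometric orthonormal basis. Thus $e_i''=-\lambda_ie_i$ with $\lambda_i\geq0$.
\item For $g\in L^2(\T)$ and $0<\eps\leq\frac14$, we let $g^\eps(u)=\frac1{2\eps}\int_{u-\eps}^{u+\eps}g(v)\,dv$.
\item The constant in $\cO(\cdot)$ may depend on $T$, $\eps$ and the test function $\varphi$, but not on $N$, the site, the time or the configuration.
\end{itemize}

\subsection{The microscopic dynamics}
The FEP is the Markov process on $\{0,1\}^{\T_N}$ with generator
\[
\gene f(\eta)=\sum_{x\in\T_N}c_{x,x+1}(\eta)\big(f(\eta^{x,x+1})-f(\eta)\big),
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and
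\[
c_{x,x+1}(\eta)=\eta(x-1)\eta(x)\big(1-\eta(x+1)\big)+\eta(x+2)\eta(x+1)\big(1-\eta(x)\big)\in\{0,1\}.
\]
We denote by $(\eta_t)_{t\geq0}$ the process with generator $N^2\gene$, and by $\P_{\mu_N}$ its law when $\eta_0$ has law $\mu_N$. To a configuration $\eta$ we attach three functions from $\T_N$ to $\{0,1\}$:
\begin{gather*}
h(x)=\eta(x-1)\eta(x)+\eta(x)\eta(x+1)-\eta(x-1)\eta(x)\eta(x+1),\\
p(x)=\eta(x)\eta(x+1),\qquad q(x)=\big(1-\eta(x)\big)\big(1-\eta(x+1)\big).
\end{gather*}
Those attached to $\eta_t$ are written $h_t,p_t,q_t$. Note that $h(x)=1$ exactly when $x$ holds a particle with an occupied neighbour, and that
\begin{equation}\label{eq:algebra}
\eta(x)h(x)=h(x),\qquad p(x)-q(x)=\eta(x)+\eta(x+1)-1.
\end{equation}

\subsubsection{Degenerate dynamics}
Just after a jump, the vacated site lies between the particle that jumped and the particle that pushed it. Hence a pair of adjacent empty sites is never created. Almost surely, for all $t$ and $x$,
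\begin{equation}\label{eq:pairs}
q_t(x)=1\quad\Longrightarrow\quad q_s(x)=1\ \text{ and }\ h_s(x)=0\ \text{ for all }s\leq t.
\end{equation}
The \emph{ergodic component} $\mathcal E_N$ is the set of configurations with $q\equiv0$ and more than $N/2$ particles.

\subsubsection{Gradient system}
Under $\gene$, a jump from $x$ to $x+1$ has rate $h(x)-p(x)$, and a jump from $x+1$ to $x$ has rate $h(x+1)-p(x)$. The difference of these rates is the current $h(x)-h(x+1)$, and their sum is $c_{x,x+1}$. Therefore
\begin{equation}\label{eq:gradient}
N^2\gene\,\eta(x)=\Delta^Nh(x),\qquad c_{x,x+1}=h(x)+h(x+1)-2p(x).
\end{equation}

\subsection{Main results}
The following is the main theorem of \cite{BESS}.

\begin{theorem}[Hydrodynamic limit]\label{thm:hydro}
Let $\rho_0:\T\to(\frac12,1]$ be smooth, and let $\mu_N$ be the product measure with $\mu_N(\eta(x)=1)=\rho_0(x/N)$. For all $t\in[0,T]$, $\delta>0$ and continuous $\varphi:\T\to\R$,
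\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\P_{\mu_N}\bigg(\bigg|\frac1N\sum_{x\in\T_N}\varphi\Big(\frac xN\Big)\eta_t(x)-\ip{\rho_t}{\varphi}\bigg|>\delta\bigg)=0,
\end{equation}
where $\rho_t=\rho(t,\cdot)$ is the smooth solution of
\begin{equation}\label{eq:FDE}
\partial_t\rho=\partial_u^2\Big(\frac{2\rho-1}{\rho}\Big),\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:smooth}
The statement rests on a classical fact: for such $\rho_0$, equation \eqref{eq:FDE} has a unique smooth solution, and its values lie in $[\min\rho_0,\max\rho_0]$ (see \cite[Section 3.1]{Vaz}). We use this only to recognize the limit.
\end{remark}

Our proof does not use the assumptions on $\rho_0$ and $\mu_N$, so we give it in the setting of \cite{BES}. Let $F(r)=(2r-1)/r$ for $r\in[\frac12,1]$ and $F(r)=0$ for $r\in[0,\frac12]$. This function is nondecreasing.

\begin{definition}
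A \emph{weak solution} with initial profile $\rho_0$ is a measurable function $\rho:[0,T]\times\T\to[0,1]$ such that, for all $t\in[0,T]$ and all smooth $\varphi:\T\to\R$,
\begin{equation}\label{eq:weak}
\ip{\rho_t}{\varphi}=\ip{\rho_0}{\varphi}+\int_0^t\ip{F(\rho_s)}{\varphi''}\,ds .
\end{equation}
\end{definition}

\begin{theorem}[General initial data]\label{thm:general}
Let $\rho_0:\T\to[0,1]$ be measurable. Let $\mu_N$ be any probability measures on $\{0,1\}^{\T_N}$ such that \eqref{eq:limit} holds at $t=0$ for all $\delta>0$ and all continuous $\varphi$. Then there is a unique weak solution $\rho$ with initial profile $\rho_0$, and \eqref{eq:limit} holds for all $t\in[0,T]$, $\delta>0$ and continuous $\varphi$.
\end{theorem}

Theorem \ref{thm:hydro} is a special case. Indeed, its product measures satisfy the assumption by Chebyshev's inequality. The smooth solution of \eqref{eq:FDE} takes values in $(\frac12,1]$, so it satisfies \eqref{eq:weak} by integration by parts.

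\begin{theorem}[Transience time]\label{thm:transience}
Let $\gamma\in(0,\frac12]$, and let $\mu_N$ be product measures with $\mu_N(\eta(x)=1)\geq\frac12+\gamma$ for all $x$. There is $C=C(\gamma)$ such that
\[
\lim_{N\to\infty}\P_{\mu_N}\Big(\eta_t\in\mathcal E_N\ \text{ for all }\ t\geq C(\log N)^2/N^2\Big)=1 .
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:general}: Hydrodynamic limit}\label{sec:hydro}

\subsection{Strategy of the proof}
We state three results, deduce the theorem from them, and then prove them in turn. Only the first one involves probability.

\begin{proposition}[Microscopic estimates]\label{prop:micro}
Let $\mu_N$ be as in Theorem \ref{thm:general} and let $\varphi:\T\to\R$ be smooth. There is a constant $C_\varphi$, depending only on $\varphi$ and $T$, with the following property. For $0<\eps\leq\frac14$, let $\mathcal G_N(\varphi,\eps)$ be the set of trajectories such that
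\begin{align}
\sup_{t\leq T}\Big|\ip{\eta_t-\rho_0}{\varphi}-\int_0^t\ip{h_s}{\varphi''}\,ds\Big|&\leq\eps,\label{eq:A}\\
\Big|\int_0^T\ip{h_s\,\eta_s^\eps-p_s}{\varphi}\,ds\Big|&\leq C_\varphi\,\eps,\label{eq:B}\\
\sup_{t\leq T}\Big\langle q_t\,,\int_0^th_s^\eps\,ds\Big\rangle&\leq2\eps.\label{eq:C}
\end{align}
Then $\P_{\mu_N}(\mathcal G_N(\varphi,\eps))\to1$ as $N\to\infty$.
\end{proposition}

Consider a sequence of deterministic trajectories $\eta^n$ on $\T_{N_n}$, with $N_n\to\infty$. We call it \emph{good} if, for all integers $i\geq1$ and $m\geq4$, we have $\eta^n\in\mathcal G_{N_n}(e_i,\frac1m)$ for all large $n$.

\begin{proposition}[Identification of the limit]\label{prop:limit}
Every good sequence has a subsequence along which $\eta^n_t\to\rho_t$ weakly in $L^2(\T)$ for every $t\in[0,T]$, where $\rho$ is a weak solution with initial profile $\rho_0$.
\end{proposition}

\begin{lemma}[Uniqueness]\label{lem:unique}
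If $\rho$ and $\tilde\rho$ are weak solutions with the same initial profile, then $\rho_t=\tilde\rho_t$ in $L^2(\T)$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\mathcal B_N$ be events with $\limsup_N\P_{\mu_N}(\mathcal B_N)>0$. By Proposition \ref{prop:micro}, for each $n$ there are $N_n\geq n$ and a trajectory
\[
\eta^n\in\mathcal B_{N_n}\cap\bigcap_{i\leq n}\ \bigcap_{4\leq m\leq n}\mathcal G_{N_n}(e_i,\tfrac1m).
\]
These trajectories form a good sequence. Taking for $\mathcal B_N$ the whole space, we see from Proposition \ref{prop:limit} that a weak solution $\rho$ exists. It is unique by Lemma \ref{lem:unique}.

Suppose now that \eqref{eq:limit} fails for some $t,\delta,\varphi$, and take for $\mathcal B_N$ the event in \eqref{eq:limit}. Along a subsequence, $\ip{\eta^n_t}{\varphi}\to\ip{\rho_t}{\varphi}$. Since $\varphi$ is uniformly continuous, the empirical average in \eqref{eq:limit} has the same limit. This contradicts $\eta^n\in\mathcal B_{N_n}$.
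\end{proof}

\subsection{Proof of Proposition \ref{prop:micro}}
Fix $\varphi$ and $\eps$, assume that $N\geq2/\eps$, and write $\varphi_x=\varphi(x/N)$.

\step{Step 1 -- A small kernel}
For $u\in\T$ and $g:\T_N\to\R$, let
\[
k(u)=\frac{(\eps-|u|)_+^2}{4\eps},\qquad Gg(x)=\frac1N\sum_{y\in\T_N}k\Big(\frac{x-y}N\Big)g(y).
\]
The function $k$ is Lipschitz, with maximum $\eps/4$ and total variation $\eps/2$. Hence, if $g$ takes values in $[0,1]$,
\begin{equation}\label{eq:small}
0\leq Gg(x)\leq\eps,\qquad N\,|Gg(x+1)-Gg(x)|\leq\eps .
\end{equation}
Applying $\Delta^N$ to $z\mapsto k(z/N)$ gives $\frac1{2\eps}\mathbf 1_{\{|z|\leq\eps N\}}-N\mathbf 1_{\{z=0\}}$, except at the sites with $\eps N-1<|z|<\eps N+1$. There are at most four of these, and the value there lies in $[0,\frac1{2\eps}]$. Hence, for the same $g$,
\begin{equation}\label{eq:green}
\Delta^NGg(x)=G\Delta^Ng(x)=g^\eps(x/N)-g(x)+\cO(1/N).
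\end{equation}

\step{Step 2 -- Action of the generator}
We use three functions of the configuration: $\ip{\eta}{\varphi}$, $G\eta(x)$ and
\[
Q(\eta)=\frac1N\sum_{x\in\T_N}\varphi_x\,\eta(x)\,G\eta(x).
\]
For the first two, \eqref{eq:gradient}, summation by parts and \eqref{eq:green} give
\begin{align}
N^2\gene\ip{\eta}{\varphi}&=\ip{h}{\varphi''}+\cO(1/N),\label{eq:LA}\\
N^2\gene\,G\eta(x)&=h^\eps(x/N)-h(x)+\cO(1/N).\label{eq:LC}
\end{align}
For the third one, we claim that
\begin{equation}\label{eq:LB}
\big|N^2\gene Q-2\ip{h\,\eta^\eps-p}{\varphi}\big|\leq\eps\big(3\|\varphi'\|_\infty+\|\varphi''\|_\infty\big)+\cO(1/N).
\end{equation}

Only the jumps across the two bonds at $x$ change $\eta(x)$. Such a jump changes $\eta(x)$ by $\pm1$, and it changes $G\eta(x)$, with the same sign, by
\[
\frac1N\Big(k(0)-k\Big(\frac1N\Big)\Big)=\frac1{2N^2}+\cO(N^{-3}).
\]
The product rule for $\gene$, with \eqref{eq:gradient}, \eqref{eq:LC} and $\eta h=h$, therefore gives
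\begin{multline*}
N^2\gene\big[\eta(x)G\eta(x)\big]=G\eta(x)\,\Delta^Nh(x)+\big[\eta(x)h^\eps(x/N)-h(x)\big]\\
+\tfrac12\big(c_{x-1,x}+c_{x,x+1}\big)+\cO(1/N).
\end{multline*}
Multiply by $\varphi_x/N$ and sum over $x$. This yields $N^2\gene Q=I_1+I_2+I_3+\cO(1/N)$, with one sum for each of the three terms. Since $\varphi$, $\eta^\eps$ and $h^\eps$ have Lipschitz constants $\cO(1)$, replacing sums by integrals below costs $\cO(1/N)$.

Summation by parts gives $I_1=\frac1N\sum_xh(x)\Delta^N(\varphi g)(x)$, with $g=G\eta$. We have
\[
\Delta^N(\varphi g)(x)-\varphi_x\Delta^Ng(x)=g(x)\Delta^N\varphi_x+N^2\sum_{\pm}(\varphi_{x\pm1}-\varphi_x)\big(g(x\pm1)-g(x)\big).
\]
We bound the right hand side by \eqref{eq:small}, and compute $\Delta^Ng$ by \eqref{eq:green}. Using $\eta h=h$ again, we get
\[
\big|I_1-\ip{h\,\eta^\eps-h}{\varphi}\big|\leq\eps\big(2\|\varphi'\|_\infty+\|\varphi''\|_\infty\big)+\cO(1/N).
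\]
Next, $I_2=\ip{\eta\,h^\eps-h}{\varphi}+\cO(1/N)$, and
\[
\ip{\eta\,h^\eps-h\,\eta^\eps}{\varphi}=\frac1{2\eps}\iint_{|u-v|\leq\eps}\eta(u)h(v)\big(\varphi(u)-\varphi(v)\big)\,du\,dv .
\]
It follows that
\[
\big|I_2-\ip{h\,\eta^\eps-h}{\varphi}\big|\leq\eps\|\varphi'\|_\infty+\cO(1/N).
\]
Finally, the formula for $c_{x,x+1}$ in \eqref{eq:gradient} gives
\[
I_3=2\ip{h-p}{\varphi}+\cO(1/N).
\]
The terms $\ip{h}{\varphi}$ cancel in $I_1+I_2+I_3$, and \eqref{eq:LB} follows.

\step{Step 3 -- Dynkin's formula}
Let $f$ be one of our three functions. A jump changes $f$ by $\cO(N^{-2})$. For $\ip{\eta}{\varphi}$ and $G\eta(x)$, this holds because $\varphi$ and $k$ are Lipschitz. For $Q$, note that $N^2Q$ is the sum of $\varphi_xk(\frac{x-y}N)$ over all ordered pairs of particle positions $(x,y)$, and that a jump changes at most $2N$ of these terms, each by $\cO(1/N)$. The martingale
\[
M_t^f=f(\eta_t)-f(\eta_0)-\int_0^tN^2\gene f(\eta_s)\,ds
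\]
satisfies (see \cite[Appendix 1, Lemma 5.1]{KL})
\[
\E_{\mu_N}\big[(M^f_T)^2\big]=\E_{\mu_N}\int_0^TN^2\sum_{y\in\T_N}c_{y,y+1}(\eta_s)\big(f(\eta_s^{y,y+1})-f(\eta_s)\big)^2ds=\cO(1/N).
\]
By Doob's inequality, $R(f):=\sup_{t\leq T}|M^f_t|$ has expectation $\cO(N^{-1/2})$.

By \eqref{eq:LA}, the left hand side of \eqref{eq:A} is at most $|\ip{\eta_0-\rho_0}{\varphi}|+R(\ip{\eta}{\varphi})+\cO(1/N)$. This tends to $0$ in probability, by the assumption on $\mu_N$.

By \eqref{eq:small} we have $|Q|\leq\eps\|\varphi\|_\infty$. So, by \eqref{eq:LB}, twice the left hand side of \eqref{eq:B} is at most
\[
\eps\big(2\|\varphi\|_\infty+3T\|\varphi'\|_\infty+T\|\varphi''\|_\infty\big)+R(Q)+\cO(1/N).
\]
Hence \eqref{eq:B} holds with probability tending to $1$, if $C_\varphi$ is one plus the coefficient of $\eps$ above.

Lastly, \eqref{eq:LC} and \eqref{eq:small} give, for all $x$ and all $t\leq T$,
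\[
\int_0^th_s^\eps(x/N)\,ds\leq\int_0^th_s(x)\,ds+\eps+R(G\eta(x))+\cO(1/N).
\]
When $q_t(x)=1$, the integral on the right vanishes by \eqref{eq:pairs}. Multiplying by $q_t(x)$ and averaging over $x$, we bound the left hand side of \eqref{eq:C} by $\eps+\frac1N\sum_xR(G\eta(x))+\cO(1/N)$. The middle term has expectation $\cO(N^{-1/2})$, so \eqref{eq:C} holds with probability tending to $1$.\qed

\subsection{Proof of Proposition \ref{prop:limit}}
The functions $h^n,p^n,q^n$ attached to $\eta^n$ take values in $[0,1]$. We pass to a subsequence along which they converge weakly in $H=L^2([0,T]\times\T)$, to functions $\bar h,\bar p,\bar q$ with values in $[0,1]$.

By \eqref{eq:A}, $\ip{\eta^n_t}{e_i}$ then converges for every $t$ and $i$. As $0\leq\eta^n_t\leq1$, it follows that for every $t$ the function $\eta^n_t$ converges weakly in $L^2(\T)$ to some $\rho_t$ with values in $[0,1]$, and
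\begin{equation}\label{eq:conservation}
\ip{\rho_t}{\varphi}=\ip{\rho_0}{\varphi}+\int_0^t\ip{\bar h_s}{\varphi''}\,ds .
\end{equation}
This holds for $\varphi=e_i$, and hence for all smooth $\varphi$. The map $t\mapsto\rho_t$ is weakly continuous, so we may take $\rho$ jointly measurable. By dominated convergence, $\eta^n\to\rho$ weakly in $H$. It remains to show that $\bar h=F(\rho)$ almost everywhere, and for this we prove the three relations \eqref{eq:three}.

The first one, $\bar p-\bar q=2\rho-1$, is the weak limit of the second identity in \eqref{eq:algebra}.

For the second one, fix $\eps=\frac1m$. For every $(t,u)$ we have $(\eta^n_t)^\eps(u)\to\rho_t^\eps(u)$, so this convergence is strong in $H$. We may therefore pass to the limit in the product in \eqref{eq:B}:
\[
\Big|\int_0^T\ip{\bar h_s\,\rho^\eps_s-\bar p_s}{e_i}\,ds\Big|\leq C_{e_i}\,\eps .
\]
Letting $\eps\to0$, we find that
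\begin{equation}\label{eq:integrated}
\int_0^T\big(\rho_s\bar h_s-\bar p_s\big)(u)\,ds=0\qquad\text{for almost every }u .
\end{equation}
To localize this in time, we use that Step 3 above bounds the martingale uniformly on $[0,T]$. The bound obtained there for \eqref{eq:B} thus holds simultaneously for all the integrals $\int_0^t$ with $t\leq T$. \emph{We include this uniformity in the definition of $\mathcal G_N(\varphi,\eps)$}, that is, we read \eqref{eq:B} as
\begin{equation}\label{eq:Bsup}
\sup_{t\leq T}\Big|\int_0^t\ip{h_s\,\eta_s^\eps-p_s}{\varphi}\,ds\Big|\leq C_\varphi\,\eps .
\end{equation}
Then \eqref{eq:integrated} holds with $T$ replaced by any $t\in[0,T]$, and so $\bar p=\rho\bar h$ almost everywhere.

For the third one, let $W_t(u)=\int_0^t\bar h_s(u)\,ds$. By weak convergence of $h^n$, we have $\int_0^t(h^n_s)^\eps(u)\,ds\to W^\eps_t(u)$ for every $(t,u)$, so this convergence is also strong in $H$. Integrating \eqref{eq:C} over $t$ and passing to the limit gives
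\[
\int_0^T\ip{\bar q_t}{W_t^\eps}\,dt\leq2T\eps .
\]
Letting $\eps\to0$, we get $\bar q\,W=0$ almost everywhere. For each $u$, the set $\{t:W_t(u)=0\}$ is an interval containing $0$, on which $\bar h_t(u)=0$ for almost every $t$. Hence $\bar h=0$ almost everywhere on $\{W=0\}$, and $\bar q\,\bar h=0$ almost everywhere.

At almost every point we now have
\[
\rho\bar h=2\rho-1+\bar q,\qquad\bar q\,\bar h=0,\qquad\bar h\geq0,\qquad\bar q\geq0 .
\]
If $\bar h=0$, then $2\rho-1=-\bar q\leq0$, so $F(\rho)=0=\bar h$. If $\bar h>0$, then $\bar q=0$ and $2\rho-1=\rho\bar h\geq0$, so $\rho\geq\frac12$ and $\bar h=(2\rho-1)/\rho=F(\rho)$. Thus \eqref{eq:conservation} is \eqref{eq:weak}.\qed

\subsection{Proof of Lemma \ref{lem:unique}}
Let $D=F(\rho)-F(\tilde\rho)$ and $a_i(t)=\int_0^t\ip{D_s}{e_i}\,ds$. By \eqref{eq:weak}, $\ip{\rho_t-\tilde\rho_t}{e_i}=-\lambda_ia_i(t)$. Parseval's identity gives
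\[
\int_0^T\ip{\rho_t-\tilde\rho_t}{D_t}\,dt=-\sum_i\lambda_i\int_0^Ta_i(t)a_i'(t)\,dt=-\frac12\sum_i\lambda_i\,a_i(T)^2\leq0,
\]
where the Cauchy--Schwarz inequality justifies exchanging sum and integral. Since $F$ is nondecreasing, $(\rho-\tilde\rho)D$ is nonnegative, and it is positive wherever $D\neq0$. Hence $D=0$ almost everywhere. All the $a_i$ then vanish, and $\rho_t=\tilde\rho_t$ for every $t$.\qed

\section{Proof of Theorem \ref{thm:transience}: Transience time}\label{sec:transience}

The theorem follows from a bound on the lifetime of one pair of empty sites.

\begin{proposition}\label{prop:pair}
Let $\mu_N$ be as in Theorem \ref{thm:transience}, let $\ell\geq1$ be an integer with $2\ell+2\leq N$, and let $t_\ell=3\ell^2/(\gamma N^2)$. For every $x\in\T_N$,
\[
\P_{\mu_N}\big(q_{t_\ell}(x)=1\big)\leq e^{-\gamma^2\ell/72}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:transience}]
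Take $\ell=\lceil144\gamma^{-2}\log N\rceil$ with $N$ large. By a union bound, $q_{t_\ell}\equiv0$ with probability at least $1-1/N$. By \eqref{eq:pairs}, we then have $q_t\equiv0$ for all $t\geq t_\ell$. The number of particles is conserved, and it exceeds $N/2$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
We may take $x=0$. We show that, as long as the pair survives, the excess of mass around it tends to grow exponentially. Let
\[
w(y)=\Big(1-\frac{|y|}\ell\Big)_+^2,\qquad U(\eta)=\sum_{y\in\T_N}w(y)\big(\eta(y)+\eta(y+1)-1\big).
\]
We have $\sum_yw(y)=\frac{2\ell^2+1}{3\ell}\in[\frac{2\ell}3,\ell]$. By \eqref{eq:algebra}, $U\leq\sum_yw(y)p(y)\leq\ell$.

By \eqref{eq:gradient} and summation by parts,
\[
\gene U=\sum_{y\in\T_N}\big(w(y+1)+w(y-1)-2w(y)\big)\big(h(y)+h(y+1)\big).
\]
For $y\neq0$, the first factor is at least $2w(y)/\ell^2$, and the second is at least $2p(y)$. If $q(0)=1$, then $h(0)=h(1)=p(0)=0$. Therefore
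\[
\gene U\geq4U/\ell^2\qquad\text{whenever }q(0)=1 .
\]
A jump across the bond $(y,y+1)$ changes $U$ by $\pm(w(y+1)-w(y-1))$. This is at most $4/\ell$ in absolute value, and it vanishes except for at most $2\ell+1\leq3\ell$ bonds. Set $a=\gamma/3$ and $\theta=a/16$. Since $e^{-r}\leq1-r+r^2$ for $|r|\leq1$, on the set $S=\{q(0)=1,\ U\geq a\ell\}$ we have
\[
e^{\theta U}\gene e^{-\theta U}\leq-\frac{4a\theta}\ell+\frac{48\theta^2}\ell=-\frac{a\theta}\ell .
\]
Let $\sigma$ be the minimum of $t_\ell=\ell^2/(aN^2)$ and the first time at which $\eta_t\notin S$. By Dynkin's formula, the process
\[
Z_t=\exp\big(-\theta U(\eta_t)+a\theta N^2t/\ell\big),
\]
stopped at $\sigma$, is a supermartingale.

Suppose that $q_{t_\ell}(0)=1$. Then $q_\sigma(0)=1$ by \eqref{eq:pairs}, so either $U(\eta_\sigma)<a\ell$ or $\sigma=t_\ell$. In the first case $Z_\sigma\geq e^{-a\theta\ell}$. In the second case $Z_\sigma\geq1$, because $U\leq\ell$. Markov's inequality gives
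\[
\P_{\mu_N}\big(q_{t_\ell}(0)=1\big)\leq e^{a\theta\ell}\,\E_{\mu_N}[Z_\sigma]\leq e^{a\theta\ell}\,\E_{\mu_N}\big[e^{-\theta U(\eta_0)}\big].
\]
The mean of $U(\eta_0)$ is at least $2\gamma\cdot\frac{2\ell}3=4a\ell$. Up to an additive constant, $U(\eta_0)$ is a sum of $2\ell$ independent variables with values in $[0,2]$. By Hoeffding's lemma, each such variable $X$ satisfies $\E[e^{-\theta(X-\E X)}]\leq e^{\theta^2/2}$. The right hand side above is therefore at most
\[
\exp\big(-3a\theta\ell+\theta^2\ell\big)\leq e^{-2a\theta\ell}=e^{-\gamma^2\ell/72}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLS} A. Ayyer, S. Goldstein, J. L. Lebowitz, E. R. Speer: \emph{Stationary states of the one-dimensional facilitated asymmetric exclusion process}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{59}, 726--742 (2023).

\bibitem{BEKL} O. Blondel, C. Erignoux, S. Kim, S. Lee: \emph{Sharp freezing time estimates for the subcritical facilitated exclusion process}, arXiv:2606.15233.

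\bibitem{BESS} O. Blondel, C. Erignoux, M. Sasada, M. Simon: \emph{Hydrodynamic limit for a facilitated exclusion process}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56}, 667--714 (2020). arXiv:1805.09000.

\bibitem{BES} O. Blondel, C. Erignoux, M. Simon: \emph{Stefan problem for a non-ergodic facilitated exclusion process}, Probab. Math. Phys. \textbf{2}, 127--178 (2021). arXiv:1912.09583.

\bibitem{DCX} H. Da Cunha, L. Xu: \emph{Coupling hydrodynamics of several facilitated exclusion processes with closed boundaries}, arXiv:2502.00738.

\bibitem{Duv} G. Duvaut: \emph{R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris S\'er. A \textbf{276}, 1461--1463 (1973).

\bibitem{EM} C. Erignoux, B. Massouli\'e: \emph{Cutoff for the transience and mixing time of a SSEP with traps and consequences on the FEP}, arXiv:2403.20010.

\bibitem{ESZ} C. Erignoux, M. Simon, L. Zhao: \emph{Mapping hydrodynamics for the facilitated exclusion and zero-range processes}, Ann. Appl. Probab. \textbf{34}, 1524--1570 (2024). arXiv:2202.04469.

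\bibitem{FT} J. Fritz, B. T\'oth: \emph{Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas}, Comm. Math. Phys. \textbf{249}, 1--27 (2004).

\bibitem{Fu} T. Funaki: \emph{Free boundary problem from stochastic lattice gas model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{35}, 573--603 (1999).

\bibitem{GQ} J. Gravner, J. Quastel: \emph{Internal DLA and the Stefan problem}, Ann. Probab. \textbf{28}, 1528--1562 (2000).

\bibitem{KLS} S. Kim, S. Lee, I. Seo: \emph{Facilitated exclusion process in higher dimensions: recurrent structure and transient dynamics}, arXiv:2609.18885.

\bibitem{KL} C. Kipnis, C. Landim: \emph{Scaling Limits of Interacting Particle Systems}, Grundlehren der mathematischen Wissenschaften 320, Springer, Berlin (1999).

\bibitem{LP} L. Levine, Y. Peres: \emph{Scaling limits for internal aggregation models with multiple sources}, J. Anal. Math. \textbf{111}, 151--219 (2010).

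\bibitem{RPV} M. Rossi, R. Pastor-Satorras, A. Vespignani: \emph{Universality class of absorbing phase transitions with a conserved field}, Phys. Rev. Lett. \textbf{85}, 1803 (2000).

\bibitem{Tar} L. Tartar: \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 136--212 (1979).

\bibitem{Var} S. R. S. Varadhan: \emph{Scaling limits for interacting diffusions}, Comm. Math. Phys. \textbf{135}, 313--353 (1991).

\bibitem{Vaz} J. L. V\'azquez: \emph{The Porous Medium Equation: Mathematical Theory}, Clarendon Press, Oxford (2007).

\end{thebibliography}

\end{document}
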